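# Counting islands: a short proof of the Bedford–Smillie connectivity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bedford and Smillie proved that the Julia set of a complex Hénon map with $|\det Df|\le 1$ is connected if and only if the escaping part of one unstable manifold has a simply connected component, and that this property is equivalent to a lamination structure on $J^-\setminus K^+$. We give a short proof of the full result. It rests on Euler's formula for a plane graph, a discriminant computed in two ways, and the Mayer–Vietoris sequence.

## 0. Introduction

By [FM], every polynomial diffeomorphism of $\mathbb C^2$ of dynamical degree $d\ge2$ is conjugate to a composition $f$ of maps
$$(x,y)\mapsto (y,\;p_j(y)-a_jx),\qquad \deg p_j\ge2,\quad a_j\ne0,$$
with $d=\prod\deg p_j$. We do not require the $p_j$ to be monic, so $f^{-1}$ has the same form after exchanging $x$ and $y$. Let $\delta=\det Df$.

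Let $K^\pm$ be the set of points with bounded forward/backward orbit. Put $U^\pm=\mathbb C^2\setminus K^\pm$, $J^\pm=\partial K^\pm$, $K=K^+\cap K^-$ and $J=J^+\cap J^-$. A *saddle* is a periodic saddle point. Unstable manifolds carry their intrinsic topology.

**Theorem** (Bedford–Smillie [BS6]).

**A.** *The following are equivalent. When they hold, $f$ is called unstably connected.*

1. *For some saddle $p$, some component of $W^u(p)\cap U^+$ is simply connected.*
2. *$J^-\cap U^+$ has a lamination by simply connected Riemann surfaces such that, for every saddle $p$, each component of $W^u(p)\cap U^+$ is a leaf.*
3. *For every saddle $p$, every component of $W^u(p)\cap U^+$ is simply connected.*

**B.** *If $f$ is unstably connected, then $|\delta|\le1$, with equality if and only if $f^{-1}$ is also unstably connected.*

**C.** *$J$ is connected if and only if $f$ or $f^{-1}$ is unstably connected.*

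**D.** *If $|\delta|\le1$, then $J$ is connected if and only if $f$ is unstably connected.*

These are Theorem 0.1, Corollary 7.4, Theorem 5.1 and Theorem 0.2, as stated in the introduction of [BS6]. Part D follows at once from B and C.

### Earlier proofs

The only complete proof I know is the original one. It proceeds as follows.

- For A, harmonic measure estimates and the Herglotz representation give a component on which the Green function is a minimal harmonic function. The closure of its orbit is laminated. A uniqueness theorem for currents identifies this closure with $J^-\cap U^+$.
- Part B uses Pesin theory and the Lyapunov exponent formula, which is the main theorem of a separate paper [BS5].
- Part C uses the equilibrium measure, the density of saddles in its support, and the existence of heteroclinic intersections.

Dujardin [Dj] gave a simpler route to the lamination and to the connectedness of $J$, assuming that some transversal meets $K^+$ in a connected set. This is a sufficient condition for unstable connectivity. His argument uses [BS6, Proposition 2.13] and Pesin theory, and he quotes B from [BS6].

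### What is new

The theorem is not new, but the proof is.

- For A, we count islands in a small disk around a density point of the boundary of the simply connected component. This reaches all unstable manifolds at once.
- For B, an identity between two discriminants replaces the Lyapunov exponent formula.
- For C, we write $J$ as a nested intersection of continua in one direction, and use Mayer–Vietoris in the other.

Apart from textbook material, we use only four background facts, which hold for every Hénon map and predate [BS6]. The argument involves no invariant measure, Pesin theory, Lyapunov exponent or product of currents.

Several ideas are borrowed. The figure eight in Lemma 2 comes from Duval's proof [Dv] of Ahlfors' islands theorem. Counting graphs in the iterates of a curve goes back to [BLS] and is used in [Dj]. Divisibility of winding numbers by powers of $d$, and the box near a saddle in §5.2, come from [BS6]. The volume argument in §5.1 is that of [FM].

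## 1. Background and notation

Normalize $d^c$ so that $dd^c\log|\zeta|$ is the unit mass at $0$. Disks are open and round, and $D_R=\{|\zeta|<R\}$. Put
$$B=\{|x|,|y|<R\},\quad V^+=\{|y|\ge\max(|x|,R)\},\quad V^-=\{|x|\ge\max(|y|,R)\}.$$
The following facts hold for all large $R$, as do their analogues for $f^{-1}$.

**(F1)** [FM, BS1] The sets $V^+$ and $B\cup V^+$ are forward invariant, $|y\circ f|\ge2|y|$ on $V^+$, and $U^+=\bigcup_{n\ge 0} f^{-n}(V^+)$.

Hence $K^-\subset B\cup V^+$, and the closure $Z=\{|x|\le\max(|y|,R)\}$ of $B\cup V^+$ is forward invariant. For $M\ge R$, the compact set $K^-\cap\{|y|\le M\}$ is backward invariant.

**(F2)** [BS1, HO] The Green function $G^+\ge0$ is continuous and plurisubharmonic, has zero set $K^+$, is pluriharmonic off $J^+$, and satisfies $G^+\circ f=d\,G^+$. Near $V^+$, the function $G^+-\log|y|$ is the real part of a bounded holomorphic function.

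For a loop $\gamma$ in $U^+$, define its *flux* $\Phi(\gamma)=\int_\gamma d^cG^+$. It is a homotopy invariant, and $\Phi(f\gamma)=d\,\Phi(\gamma)$. If $\gamma\subset V^+$, then $\Phi(\gamma)$ is the winding number of $y\circ\gamma$ about $0$.

**(F3)** [BS2, BLS] There are infinitely many saddles, and they lie in $J$. For each saddle $p$, the manifold $W^u(p)$ is a dense subset of $J^-$. It is the image of an injective holomorphic immersion $\psi_p:\mathbb C\to\mathbb C^2$ with $\psi_p(0)=p$.

By Liouville's theorem $W^u(p)$ is unbounded, so it meets $U^+$. Thus (2)⇒(3)⇒(1) is trivial.

Let $P_n=y\circ f^n$. A *curve* will mean an injective holomorphic immersion $\psi:\mathbb C\to\mathbb C^2$ with image in $Z$. To a curve we attach
$$g=G^+\circ\psi,\qquad m=dd^cg,\qquad F_n=P_n\circ\psi .$$
The entire function $F_n$ is nonconstant, since otherwise $f^n\circ\psi$ would be bounded.

**(F4)** [BS3] For every curve $\psi$, test function $\chi$ on $\mathbb C$, and test $(1,1)$-form $\omega$ on $\mathbb C^2$,
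$$d^{-n}\int\chi\,(f^n\circ\psi)^*\omega\;\longrightarrow\;\int\chi\,dm\cdot\int\omega\wedge dd^cG^- .$$

### Islands

An *island* of a nonconstant entire function $F$ over a disk $D$ is a bounded component $I$ of $F^{-1}(D)$. By the maximum principle, $I$ is simply connected. It is bounded by a piecewise analytic loop. The map $F:I\to D$ is proper, of some degree $\deg I\ge 1$, and $I$ is *simple* if $\deg I=1$.

An *$n$-island* of a curve is an island of $F_n$ over $D_R$.

**Lemma 1.** *Let $I$ be an $n$-island. Then $g>0$ on $\partial I$ and $m(I)=d^{-n}\deg I$. In particular, $\psi(I)$ meets $J^+$. Moreover, $I\cap\{g>0\}$ is connected.*

*Proof.* The loop $f^n\psi(\partial I)$ lies in $Z\cap\{|y|=R\}\subset V^+$ and has flux $\deg I$. By Stokes' theorem, $m(I)=\Phi(\psi(\partial I))=d^{-n}\deg I$.

For $R'<R$ close to $R$, the set $I\cap\{|F_n|>R'\}$ is an annulus on which $g>0$. By the maximum principle, every component of $I\cap\{g>0\}$ meets this annulus. ∎

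For $|s|\le R$, the line $\zeta\mapsto(s,\zeta)$ is a curve. Its $n$-islands lie in $D_R$, and their degrees add up to $d^n$. Let $N_n(s)$ be their number, and put
$$e_n=d^{-n}\operatorname*{mean}_{|s|=R}N_n(s)\in[0,1].$$
Let $E=\{y\in\mathbb C:|y|>R\}$. We add three conditions to the list in A.

4. *For every saddle $q$, the function $y\circ\psi_q$ is a covering over $E$.*
5. $e_n\to0$.
6. $\liminf e_n=0$.

In §2 we show that each of (1) and (6) implies (4). In §3 we show that (4) implies (2) and (5). So all six conditions are equivalent.

## 2. Few islands force a covering

Let $D_1,D_2$ be disks externally tangent at a point $b$, and let $a$ be the center of $D_2$. Put $\Gamma=\partial D_1\cup\partial D_2\cup[a,b]$.

**Lemma 2.** *Let $F$ be a nonconstant entire function with no critical value on $\Gamma$, and let $\Delta$ be a disk with $a,b\notin F(\partial\Delta)$. Let $\ell=\#(\partial\Delta\cap F^{-1}(\Gamma))$, and let $n_i$ be the number of islands over $D_i$ contained in $\Delta$. Then all but at most $2(n_1+\ell)$ points of $\Delta\cap F^{-1}(a)$ lie in simple islands over $D_2$ contained in $\Delta$.*

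*Proof.* Let $S_a$ and $S_b$ be the numbers of preimages of $a$ and $b$ in $\Delta$. Lift $[a,b]$ from each of these preimages of $a$. Lift the two positively oriented loops $\partial D_1,\partial D_2$ from each of these preimages of $b$.

Each lift either is completed inside $\Delta$ or reaches $\partial\Delta$, and distinct lifts reach $\partial\Delta$ at distinct points. Say that $\ell'$ lifts of the segment and $\ell''$ lifts of the loops reach $\partial\Delta$. Then $\ell'+\ell''\le\ell$ and $S_b\ge S_a-\ell'$.

The completed lifts of the loops form a plane graph with $S_b$ vertices and $2S_b-\ell''$ edges. By Euler's formula it has at least $S_b-\ell''$ bounded faces.

Each bounded face lies in $\Delta$ and contains a component of $F^{-1}(\mathbb C\setminus(\partial D_1\cup\partial D_2))$. This component is bounded, so it is an island over $D_1$ or $D_2$. Therefore
$$n_1+n_2\ge S_a-\ell .$$
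If $\sigma$ of the $n_2$ islands are simple, then $S_a\ge\sigma+2(n_2-\sigma)$. So $S_a-\sigma\le2(S_a-n_2)\le2(n_1+\ell)$. ∎

**Proposition 3.** *Let $\psi$ be a curve, and let $i_n(\Delta)$ be the number of its $n$-islands contained in $\Delta$. Suppose that for every $\varepsilon>0$ there is a disk $\Delta$ with*
$$\liminf_{n\to\infty}d^{-n}i_n(\Delta)<\varepsilon\,m(\Delta).$$
*Then (4) holds.*

*Proof.* Fix a saddle $q$ and a point $z_0=(x_0,y_0)\in W^u(q)$ with $\rho:=|y_0|-R>0$. We will find a graph $x=\varphi(y)$ over $D(y_0,\rho)$ that passes through $z_0$ and lies in $W^u(q)$.

Fix $0<\eta<\rho/3$, and let $\mathcal N$ be the $\eta$-ball about $z_0$. Take $D_1=D(0,R+\eta)$ and $D_2=D(y_0,\rho-\eta)$. We will apply Lemma 2 to the translates of these disks by $\tau$, where $|\tau|<\eta$, and integrate over $\tau$ with respect to area $dA$.

*Step 1: many points are mapped near $z_0$.* Let $\theta:\mathbb C^2\to[0,1]$ be smooth, supported in $\mathcal N$, and positive at $z_0$. Put $\omega=\theta\,\frac i2dy\wedge d\bar y$ and $c=\int\omega\wedge dd^cG^-$.

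We claim that $c>0$. Otherwise $G^-\ge0$ is harmonic on each slice $\{y=\text{const}\}$ of a small bidisk about $z_0$. Since $y\circ\psi_q$ is an open map, every slice close to $z_0$ meets $W^u(q)$, where $G^-=0$. Then $G^-$ vanishes near $z_0$, contradicting $z_0\in\partial K^-$.

By hypothesis, we can therefore choose a disk $\Delta$, and a test function $0\le\chi\le1$ supported in a smaller concentric disk $\Delta'$, such that
$$2\pi\eta^2\liminf d^{-n}i_n(\Delta)<c\int\chi\,dm.\tag{2.1}$$
Let $S_n(\tau)$ count the points $\zeta\in\Delta'$ with $F_n(\zeta)=y_0+\tau$ and $f^n\psi(\zeta)\in\mathcal N$. By change of variables and (F4),
$$\int_{|\tau|<\eta}S_n\,dA\ \ge\ \int\chi\,(f^n\circ\psi)^*\omega=\Big(c\int\chi\,dm+o(1)\Big)d^n.\tag{2.2}$$

*Step 2: the boundary is negligible.* All the translates $\Gamma+\tau$ lie in $\{|y|\le M\}$, where $M=2|y_0|$. Since $Z\cap\{|y|\le M\}$ is compact, (F4) gives
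$$\int_{\Delta\cap\{|F_n|\le M\}}|F_n'|^2\,dA=O(d^n).$$
By Cauchy–Schwarz and polar coordinates, there is a concentric disk $\Delta_n$ between $\Delta'$ and $\Delta$ with
$$\int_{\partial\Delta_n\cap\{|F_n|\le M\}}|F_n'|\,|d\zeta|=O(d^{n/2}).$$
Let $\ell_n(\tau)=\#(\partial\Delta_n\cap F_n^{-1}(\Gamma+\tau))$. This counts the preimages of $\tau$ under the map $(\zeta,w)\mapsto F_n(\zeta)-w$ on $\partial\Delta_n\times\Gamma$, whose Jacobian is at most $|F_n'(\zeta)|$. The area formula gives
$$\int_{|\tau|<\eta}\ell_n\,dA=O(d^{n/2}).\tag{2.3}$$

*Step 3: a graph in $K^-$.* By (2.1)–(2.3), for infinitely many $n$ we have
$$S_n(\tau)>2\big(i_n(\Delta)+\ell_n(\tau)\big)$$
on a set of $\tau$ of positive area. For almost every $\tau$, Lemma 2 applies to $F_n$, $\Delta_n$ and $\Gamma+\tau$. Every island over $D_1+\tau\supset D_R$ contains an $n$-island, so $n_1\le i_n(\Delta)$.

Hence one of the points counted by $S_n(\tau)$ lies in a simple island $I\subset\Delta$ over $D_2+\tau$. Then $f^n\psi(I)$ is a graph over $D_2+\tau$ that meets $\mathcal N$. On this graph $|x|\le|y|$ and $G^-\le d^{-n}\sup_{\psi(\Delta)}G^-$. We take $n$ so large that the last bound is less than $\eta$.

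Now let $\eta\to0$. Montel's theorem gives a graph $Y\subset K^-$ over $D(y_0,\rho)$ through $z_0$.

*Step 4: the graph lies in $W^u(q)$.* Let $k$ be the period of $q$. The maps $f^{-kn}|_Y$ are uniformly bounded by (F1), and $f^{-kn}(z_0)\to q$. By equicontinuity, the images of a neighborhood of $z_0$ in $Y$ stay close to $q$ for all large $n$. So this neighborhood lies in $W^u(q)$.

By Vitali's theorem, $f^{-kn}\to q$ locally uniformly on $Y$. Thus each compact part of $Y$ is eventually mapped into the local unstable manifold of $q$. It follows that $Y\subset W^u(q)$ and that $\psi_q^{-1}$ is holomorphic on $Y$.

So for every $y_0\in E$, the function $y\circ\psi_q$ has an inverse branch on $D(y_0,|y_0|-R)$ through each preimage of $y_0$. Hence every disk $D(y_1,(|y_1|-R)/3)$ with $y_1\in E$ is evenly covered. ∎

**Proof of (1)⇒(4).** Take $\psi=\psi_p$, and let $O$ be a simply connected component of $\{g>0\}$. It is unbounded by the maximum principle.

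The functions $g1_O$ and $g-g1_O$ are continuous, nonnegative, and harmonic where positive. So both are subharmonic, and $0\le dd^c(g1_O)\le m$. The measure $dd^c(g1_O)$ is carried by $\partial O$. It is nonzero, because the nonconstant function $g1_O$ attains its minimum at $0$. Therefore $m(\partial O)>0$.

No $n$-island $I$ meets $\partial O$. If one did, the unbounded connected set $O$ would meet $I$, and hence $\partial I$. Since $\partial I$ is connected and $g>0$ on it, we would have $\partial I\subset O$. Simple connectivity would then give $I\subset O$, a contradiction.

By Lemma 1, it follows that $d^{-n}i_n(\Delta)\le m(\Delta\setminus\partial O)$ for every disk $\Delta$. By the Lebesgue–Besicovitch density theorem, $m(\Delta\setminus\partial O)<\varepsilon\,m(\Delta)$ for small disks centered at an $m$-density point of $\partial O$. So Proposition 3 applies. ∎

**Proof of (6)⇒(4).** By Fatou's lemma, $\liminf d^{-n}N_n(s)=0$ for some $s$. Apply Proposition 3 to the line $x=s$ and the disk $\Delta=D_R$, which has $m(\Delta)=1$. ∎

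## 3. The lamination

Assume (4), and put $X=J^-\cap\{|y|>R\}\subset\operatorname{int}V^+$.

Over a disk $D\subset E$, the unstable manifolds of all the saddles consist of pairwise disjoint graphs $x=\varphi(y)$ with $|\varphi(y)|\le|y|$. Let $\mathcal F_D$ be the closure of this family of functions under locally uniform convergence. It is compact by Montel's theorem.

The graphs of distinct members of $\mathcal F_D$ are disjoint by Hurwitz's theorem, and they fill $X\cap y^{-1}(D)$ by (F3). Thus
$$\mathcal F_D\times D\to X\cap y^{-1}(D),\qquad(\varphi,y)\mapsto(\varphi(y),y),$$
is a proper continuous bijection, hence a homeomorphism. These charts are compatible with restriction to smaller disks. They define a lamination $\mathcal L$ of $X$, each leaf of which covers $E$.

The maps $f^{\pm1}$ permute the unstable manifolds. So wherever they map $X$ to $X$, they send small pieces of the original graphs into original graphs. Passing to limits, they send small pieces of plaques into plaques.

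The laminations $f^{-n}\mathcal L$ of the increasing sets $f^{-n}(X)$ therefore fit together into a lamination of their union $J^-\cap U^+$. By construction, each $W^u(p)\cap U^+$ is a union of leaves, and these leaves are its components.

For $z\in X$ and $t>R/|y(z)|$, let $H_t(z)$ be the endpoint of the leafwise lift, starting at $z$, of the radial segment from $y(z)$ to $t\,y(z)$. The charts show that $H_t(z)$ is continuous in $(z,t)$.

**Lemma 4.** *Let $\Sigma\subset J^-\cap U^+$ be compact and let $k\ge0$. Then $\Sigma$ has a neighborhood in $U^+$ in which every loop has flux in $d^k\mathbb Z$.*

*Proof.* Replacing $(\Sigma,k)$ by $(f^j\Sigma,k+j)$, we may assume $\Sigma\subset X$. The set $J^-\setminus f^k(\operatorname{int}V^+)$ is bounded, so $H_t(\Sigma)\subset f^k(\operatorname{int}V^+)$ for some large $t$.

Extend the first coordinate of $H_t|_\Sigma$ continuously to $\mathbb C^2$, and keep $ty$ as the second coordinate. Call the resulting map $H$. It sends some neighborhood of $\Sigma$ in $\operatorname{int}V^+$ into $f^k(\operatorname{int}V^+)$, and it preserves the winding number of $y$. So for a loop $\gamma$ in this neighborhood,
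$$\Phi(\gamma)=\Phi(H\gamma)=d^k\,\Phi(f^{-k}H\gamma)\in d^k\mathbb Z.\qquad∎$$

**Proof of (4)⇒(2).** It remains to show that the leaves are simply connected. A loop in a leaf is carried by an iterate of $f$ into a leaf of $\mathcal L$. By Lemma 4 its flux is divisible by every $d^k$, hence is zero. So its projection is null-homotopic in $E$, and the homotopy lifts to the leaf. ∎

**Proof of (4)⇒(5).** Let $|s|=R$, and let $I$ be an $n$-island of the line $x=s$. Then $\{s\}\times\overline I$ lies in $V^-\cap\overline B$, where $0<G^-\le C$ for some constant $C$. So the loop $f^n(\{s\}\times\partial I)$, which has flux $\deg I$, lies in
$$Z\cap\{|y|=R\}\cap\{0<G^-\le Cd^{-n}\}.$$
As $n\to\infty$, these bounded sets accumulate only on $\Sigma=J^-\cap\{|y|=R\}$.

Given $k$, Lemma 4 now shows that for all large $n$, uniformly in $s$, every $\deg I$ is a multiple of $d^k$. Hence $e_n\le d^{-k}$ for large $n$. ∎

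This proves A.

## 4. The Jacobian

Let $Q_n=x\circ f^{-n}$. Up to terms of lower total degree, $P_n=\alpha_ny^{d^n}$ and $Q_n=\beta_nx^{d^n}$. Since $\alpha_{n+1}=\alpha_1\alpha_n^d$, we have $\log|\alpha_n|=O(d^n)$, and likewise for $\beta_n$.

Let $v_j(s)$ and $w_j(t)$, for $1\le j<d^n$, be the critical values of $P_n(s,\cdot)$ and $Q_n(\cdot,t)$, listed with multiplicity. Put
$$A_n^+=d^{-n}\operatorname*{mean}_{|s|=R}\sum_j\log^+\frac{|v_j(s)|}R,\qquad A_n^-=d^{-n}\operatorname*{mean}_{|t|=R}\sum_j\log^+\frac{|w_j(t)|}R .$$

**Lemma 5.** $A_n^+-A_n^-=n\log|\delta|+O(1)$.

*Proof.* Let $P$ be a polynomial of degree $k$ with leading coefficient $\alpha$ and critical values $v_j$. Factoring $P'$ and $P-t$ gives
$$\prod_{P(\zeta)=t}|P'(\zeta)|=k^k|\alpha|\prod_j|t-v_j|.$$
The map $f^n$ is a bijection from $\{x=s,\ P_n=t\}$ to $\{Q_n=s,\ y=t\}$. The formula for the inverse of a $2\times2$ matrix gives $\partial_yP_n=\delta^n\,(\partial_xQ_n)\circ f^n$. Multiplying over these points, we get
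$$|\alpha_n|\prod_j|t-v_j(s)|=|\delta|^{nd^n}\,|\beta_n|\prod_j|s-w_j(t)|.$$
(If there is a multiple root, both sides vanish.) Now take logarithms and average over $|s|=|t|=R$, using
$$\operatorname*{mean}_{|t|=R}\log|t-v|=\log R+\log^+(|v|/R).\qquad∎$$

**Lemma 6.** *There is a constant $C>0$ such that, for all $n$,*
$$C^{-1}\sum_{k<n}e_k-C\ \le\ A_n^+\ \le\ C\sum_{k<n}e_k+C.$$

*Proof.* Fix $s$ with $|s|=R$, and let $\nu(r)\le d^n$ be the number of components of $\{|P_n(s,\cdot)|<r\}$. By Riemann–Hurwitz, $\nu(r)-1=\#\{j:|v_j(s)|\ge r\}$. So $\nu$ is nonincreasing, and
$$\sum_j\log^+\frac{|v_j(s)|}R=\int_R^\infty(\nu(r)-1)\frac{dr}r.\tag{4.1}$$

Let $h=\log\max(|y|,R)$. The form of $P_1$ gives $h\circ f\le d\cdot h+C_0$ on $Z$ and $h\circ f\ge d\cdot h-C_0$ on $V^+$, with $C_0$ independent of the large number $R$. We may suppose that $R$ was chosen with $\log R\ge2C_0$.

Put $r_j=R^{d^j}$. Iterating the two inequalities $j$ times shows that on the line $x=s$, for $1\le j\le n$,
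$$\{|P_n|<r_{j-1}\}\subset\{|P_{n-j}|<R\}\subset\{|P_n|<r_{j+1}\}.$$
All three sets contain the slice of $K^+$, and by Lemma 1 each of their components meets it. Therefore
$$\nu(r_{j+1})\le N_{n-j}(s)\le\nu(r_{j-1}).$$
In particular, $\nu(r)=1$ for $r\ge r_{n+1}$.

Now split (4.1) into the intervals $[r_j,r_{j+1}]$, which have logarithmic length $\kappa d^j$ with $\kappa=(d-1)\log R$.

- The interval $[r_0,r_2]$ contributes $O(d^n)$.
- For $1\le j\le n$, the interval $[r_{j+1},r_{j+2}]$ contributes at most $\kappa d^{j+1}N_{n-j}(s)$.
- For $2\le j\le n$, the interval $[r_{j-2},r_{j-1}]$ contributes at least $\kappa d^{j-2}(N_{n-j}(s)-1)$.

Sum over $j$, divide by $d^n$, and average over $s$. ∎

**Proof of B.** By Lemma 6 and conditions (5) and (6), we have $A_n^+/n\to0$ if $f$ is unstably connected, and $\liminf A_n^+/n>0$ if it is not. The same holds for $A_n^-$ and $f^{-1}$.

If $f$ is unstably connected, Lemma 5 therefore gives $0\le A_n^-/n\to-\log|\delta|$. So $|\delta|\le1$, with equality exactly when $f^{-1}$ is unstably connected. ∎

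## 5. Connectivity of $J$

Since $f$ and $f^{-1}$ have the same set $J$, the next two statements prove C.

### 5.1. If $f$ is unstably connected, then $J$ is connected

*Step 1: $J^-\cap B$ is connected.* The set $J^-$ is connected by (F3). For $\rho>R$, sending each $z$ with $|y(z)|\ge\rho$ to $H_{\rho/|y(z)|}(z)$ retracts $J^-$ onto $J^-\cap\{|y|\le\rho\}$. So these sets are connected, and hence so is $J^-\cap\{|y|<2R\}$. Replacing $R$ by $2R$, we may assume that $J^-\cap B$ is connected.

*Step 2: $B_n:=B\cap f^{-n}(B)$ is connected.* By (F1),
$$B_n=\{|x|<R,\ |P_n|<R\},\qquad f^n(B_n)=\{|y|<R,\ |Q_n|<R\}.$$
The second set contains the connected set $J^-\cap B$. It is a union of $n$-islands, for $f^{-1}$, of the lines $y=t$. By Lemma 1, each of these islands meets $J^-\cap B$. So $f^n(B_n)$ is connected.

*Step 3: $B_n\setminus K^+$ is connected.* The set $B_n$ is the disjoint union of the $n$-islands $I$ of the lines $x=s$, for $|s|<R$. By Lemma 1, each $I\setminus K^+$ is connected and nonempty. So a locally constant function on $B_n\setminus K^+$ extends to a function on $B_n$ that is constant on each island.

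The extension is locally constant. Indeed, join a point of an island to a point outside $K^+$ by a path in that island. Every small translate of this path also lies in an island and ends outside $K^+$. By Step 2, the function is constant.

*Step 4: conclusion.* Let $L_n$ be the closure of
$$f^n(B_{2n}\setminus K^+)=\big(f^n(B)\cap f^{-n}(B)\big)\setminus K^+ .$$
An orbit that leaves $B$ never returns, so the $L_n$ form a decreasing sequence of compact connected sets. Their intersection is $K\cap\overline{U^+}=K^-\cap J^+$, which is therefore connected.

To see that this set equals $J$, it suffices to show that $\operatorname{int}K^-$ does not meet $U^+$. If it did, there would be a closed ball $A\subset K^-\cap U^+$ with $\max_AG^+<d\min_AG^+$. The sets $f^{-n}(A)$, $n\ge0$, would be pairwise disjoint and, by (F1), uniformly bounded. Since $|\delta|\le1$ by part B, each would have volume at least that of $A$. This is impossible. ∎

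### 5.2. If neither $f$ nor $f^{-1}$ is unstably connected, then $J$ is disconnected

Take a saddle $p$. Since (1) fails, $W^u(p)$ contains a closed smooth Jordan domain $D^u$ that meets $K^+$ and has boundary in $U^+$. By the minimum principle, $G^+$ is not harmonic on $D^u$. So $\int_{\partial D^u}d^cG^+>0$. Similarly, there is $D^s\subset W^s(p)$ with $\partial D^s\subset U^-$ and $\int_{\partial D^s}d^cG^->0$.

*Step 1: a box whose boundary misses $J$.* Replace $f$ by an iterate fixing $p$. Choose holomorphic coordinates $(u,v)$ at $p$ in which the local unstable and stable manifolds are $\{v=0\}$ and $\{u=0\}$. Then
$$f(u,v)=(\lambda u+a(u,v),\ \mu v+b(u,v)),\qquad|\mu|<1<|\lambda|,$$
where $a(0,v)=b(u,0)=0$.

Fix $\varepsilon>0$ with $|\mu|+\varepsilon<1<|\lambda|-\varepsilon$. Take $N=\{|u|,|v|\le r\}$ so small that $J\not\subset N$ and that $a,b$ are $\varepsilon$-Lipschitz on $N$ for the maximum norm. Iterating $D^u$ backward and $D^s$ forward, we may assume that they lie in the two axes, inside $\operatorname{int}N$.

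We use Shilnikov's form of the inclination lemma. For $(u,v)\in N$, consider the equations
$$v_0=v,\qquad u_n=u,$$
$$u_j=\lambda^{-1}\big(u_{j+1}-a(u_j,v_j)\big),\qquad v_{j+1}=\mu v_j+b(u_j,v_j)\qquad(0\le j<n).$$
Their right sides define a contraction of $N^{n+1}$. Its fixed point is an orbit segment that depends holomorphically on $(u,v)$.

Put $h_n(u,v)=(u_0,v_0)$. This map is injective, hence open on $\operatorname{int}N$. Since $|a|\le\varepsilon|u|$ and $|b|\le\varepsilon|v|$, we have $|u_0|\le(|\lambda|-\varepsilon)^{-n}r$ and $|v_n|\le(|\mu|+\varepsilon)^nr$. So, uniformly on $N$,
$$h_n(u,v)\to(0,v),\qquad f^nh_n(u,v)\to(u,0).$$

Fix a large $n$, and put $h=h_n$, $\Pi=D^u\times D^s$ and $\xi^\pm=h^*d^cG^\pm$. By these limits and the homotopy invariance of flux:

- $h(\partial D^u\times D^s)\subset U^+$, and $\xi^+$ has nonzero period on the loops $\partial D^u\times\{v\}$;
- $h(D^u\times\partial D^s)\subset U^-$, and $\xi^-$ has nonzero period on the loops $\{u\}\times\partial D^s$.

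Thus $h(\partial\Pi)$ misses $J$, so $J\cap h(\Pi)$ is open and closed in $J$. It is not all of $J$, because it lies in $N$.

*Step 2: the box meets $J$.* Suppose it does not. Then the relatively open sets $\Omega^\pm=\Pi\setminus h^{-1}(J^\pm)$ cover $\Pi$. The form $\xi^\pm$ is smooth and closed on $\Omega^\pm$.

The torus $T=\partial D^u\times\partial D^s$ bounds $\partial D^u\times D^s$ in $\Omega^+$ and bounds $D^u\times\partial D^s$ in $\Omega^-$. The Mayer–Vietoris sequence
$$0=H_3(\Pi)\to H_2(\Omega^+\cap\Omega^-)\to H_2(\Omega^+)\oplus H_2(\Omega^-)$$
shows that $T$ is null-homologous in $\Omega^+\cap\Omega^-$. Hence $\int_T\xi^+\wedge\xi^-=0$.

On the other hand, for $u\in\partial D^u$ the loop $\{u\}\times\partial D^s$ bounds in $\Omega^+$, so $\xi^+$ has period zero on it. Therefore $\int_T\xi^+\wedge\xi^-$ is, up to sign, the product of the two nonzero periods above. This contradiction shows that $J$ is disconnected. ∎

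The proof of the Theorem is complete.

## 6. A by-product: non-periodic unstable manifolds

This section is not needed for the Theorem. Let $W$ be the unstable manifold of any point of $K$, and assume that it is parametrized by a curve $\psi$, as Pesin unstable manifolds are. Then the following are equivalent:

- $f$ is unstably connected;
- some component of $\{g>0\}$ is simply connected;
- $g$ has no critical point in $\{g>0\}$.

This recovers the characterizations by hyperbolic measures and by critical points in [BS6] (Corollary 4.2, and Theorem 7.3 as stated in the introduction there).

*Proof.* Suppose $f$ is unstably connected. Then $W\cap U^+\subset J^-$ by Step 4 of §5.1. By Lemma 4, every Jordan curve in $\{g>0\}$ has flux zero. So $g$ is harmonic, hence positive, inside it. Thus all components are simply connected.

Distinct unstable manifolds are disjoint, so by Hurwitz's theorem $W\cap U^+$ lies locally in leaves. On a leaf of $\mathcal L$, the function $w=\log y$ is a coordinate with range $\operatorname{Re}w>\log R$. The function $G^+-\operatorname{Re}w$ is harmonic and bounded independently of the leaf. So $G^+$ has no leafwise critical point where $|y|$ is large, and by invariance it has none at all.

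Conversely, the proof of (1)⇒(4) did not use periodicity, so the second condition implies the first.

Finally, suppose the third condition holds and the second fails. Then there is a Jordan domain $D$ with $g>0$ on $\partial D$ and $m(D)>0$. As there are no critical points, the sets $D\cap\{g<t\}$ have the same finite number of components for all small $t>0$. Each $n$-island in $D$ contains one of these components when $t$ is small. So $i_n(\Delta)$ is bounded for every disk $\Delta\subset D$, and Proposition 3 shows that $f$ is unstably connected. ∎
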